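\documentclass[aps,12pt]{revtex4}
\usepackage{amsmath, amssymb}
\newcommand{\N}{{\cal N}}
\newcommand{\Tm}{T_{\max}}
\newcommand{\sm}{s_{\max}}
\newcommand{\St}{S_{\rm tot}}
\newcommand{\Ar}{{\rm Area}}
\newcommand{\Vol}{{\rm Vol}}
\begin{document}

\title{Braneworld entropy bounds and a sharp maximal temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A universe filled with $\N$ light species is expected to come into conflict
with entropy bounds at a temperature of order $M_P/\sqrt{\N}$. We find the
exact threshold when the universe is a Randall-Sundrum brane moving around a
large five dimensional AdS black hole, and its generalized entropy is computed
by bulk extremal surfaces. Let $\Tm$ be the temperature at which the brane
crosses the horizon. We prove that the quantum covariant entropy bound holds on
light-sheets of any shape, with any caustics, that close at $T\le\Tm$. We also
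prove that it fails on light-sheets that close at temperatures arbitrarily
little above $\Tm$. Neither proof uses an expansion in $T/\Tm$ or a stability
assumption. The same temperature is the exact threshold for subadditivity: on
homogeneous slices the entropy of arbitrary regions is strongly subadditive
below $\Tm$, extensive at $\Tm$, and strongly superadditive above it. For this
model these results answer a question of Brustein, Eichler and Foffa. The
violation of entropy bounds that they suspected is real, while the apparent
loss of total entropy is not.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

A gas of $\N$ light species in a contracting universe saturates entropy bounds
when its temperature is of order $M_P/\sqrt{\N}$. For large $\N$ this is far
below the Planck mass $M_P$. At the same temperature, however, the corrections
to the area law become as large as the area law itself. Order of magnitude
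estimates therefore cannot tell whether anything is really violated.

We wish to decide the question in a model in which all these corrections can be
included. We work at leading order in $1/\N$ with $M_P/\sqrt{\N}$ fixed, and we
make no expansion in the temperature.

The idea that entropy bounds limit the temperature and the Hubble parameter
goes back to \cite{bek,ven,bru}. Brustein, Eichler and Foffa \cite{bef} studied
it on a brane moving in AdS-Schwarzschild space. They found, up to numerical
factors, that the limiting temperature is reached when the brane arrives at the
horizon of the black hole (BH). Entropy bounds and the generalized second law
(GSL) appeared to fail beyond this point, and they left open whether the bounds
should be modified. Savonije and Verlinde \cite{sv} had already noticed that the
Hubble entropy bound is saturated exactly at horizon crossing. The scale
$M_P/\sqrt{\N}$ is now known as the species scale \cite{dvali}, and scaling
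arguments for its role as a maximal temperature continue to be developed
\cite{hlms}.

In the meantime the covariant entropy bound \cite{bousso} has been given a
quantum formulation, as a consequence of the quantum focusing conjecture
\cite{bflw}. A related bound is proved when backreaction is weak \cite{bcfm},
and violations at the cutoff scale are known for Gauss-Bonnet gravity in five or
more dimensions \cite{fkm}. On braneworlds the quantum focusing conjecture is
false \cite{st}. The closest result to ours is Shahbazi-Moghaddam's braneworld
derivation of a restricted form of focusing \cite{sm}. It assumes that all
lengths are large compared with the species length, and that a certain elliptic
system has a positive supersolution. To deduce the entropy bound from it one
must further assume that caustics do not raise the entropy \cite{sm,bt}. Thus it
says nothing about temperatures near the species scale.

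We will prove the quantum covariant bound for complete light-sheets without any
of these three assumptions, all the way up to the temperature $\Tm$ of horizon
crossing. We will then show that $\Tm$ cannot be replaced by any higher
temperature. The proof does not follow the entropy along the light-sheet.
Instead it projects an extremal surface onto the BH horizon along bulk light
rays, in the spirit of the area theorem \cite{he} and of Wall's comparison of
extremal surfaces \cite{wall}. The condition $T\le\Tm$ is what makes the
projection cover the whole horizon.

We will also show that $\Tm$ is the exact threshold for subadditivity. Extremal
surfaces anchored at a finite cutoff are known to violate subadditivity in
various examples \cite{sw,gmw,my,krst}, and a volume law is known to emerge when
the cutoff approaches a horizon \cite{sw,nrs}. For intervals in three
dimensional FRW spaces, strong subadditivity was shown in \cite{nss} to require
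a cutoff on or inside the apparent horizon. Here we treat regions of arbitrary
shape in a four dimensional universe, and we prove existence and uniqueness of
their extremal surfaces behind the horizon.

Section~\ref{4D} formulates the bound in four dimensions. In section~\ref{5D} we
prove that it holds up to $\Tm$ and fails beyond. In section~\ref{inside} we
compute entropies at and above $\Tm$ and return to the GSL.
Section~\ref{discussion} lists what is resolved and what remains open.

\section{Light-sheets and a maximal temperature in four dimensions}
\label{4D}

Let $\Omega$ be a compact region of a spacelike Cauchy slice, with a smooth
boundary $\sigma$. When all lengths are large its generalized entropy is
\begin{equation}
\label{naive}
S(\Omega)\simeq\frac{\Ar(\sigma)}{4G_4}+S_{\rm matter}(\Omega).
\end{equation}
Let $u$ be the future unit normal of the slice, and $e$ the outward unit normal
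of $\sigma$ within the slice. The quantum expansion $\Theta$ is $4G_4$ times the
rate of change of $S(\Omega)$, per unit area, when $\sigma$ is moved along the
null vector $k=u+e$.

Suppose that $\Theta\le0$ everywhere on $\sigma$. The rays along $k$ then
generate a light-sheet, which we take to be the part of the boundary of the
causal future $J^+(\Omega)$ that lies outside $\Omega$. The quantum covariant
bound \cite{bflw} says that $S$ at a later cut of the light-sheet is at most
$S(\Omega)$. In a closed universe we call the light-sheet {\em complete} if
every comoving worldline enters $J^+(\Omega)$. We say that it closes at
$T\le T_1$ if the temperature is at most $T_1$ everywhere on it. At the end of a
complete light-sheet $\Omega$ has grown into the whole universe, so the bound
reads
\begin{equation}
\label{bound}
S(\Omega)\ge\St ,
\end{equation}
where $\St$ is the total entropy. If we insert eq.~(\ref{naive}) with an
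extensive matter entropy, this says that the entropy crossing the light-sheet is
at most $\Ar(\sigma)/4G_4$, which is the original bound of \cite{bousso}. Past
directed light-sheets are treated by time reversal.

To see where trouble is expected, neglect the spatial curvature and take a gas
with entropy density $s=\frac{2\pi^2}{45}\N T^3$, so that
$H^2=\frac{4\pi^3}{45}G_4\N T^4$. For a plane in a contracting universe
eq.~(\ref{naive}) gives $\Theta\simeq-2|H|+4G_4s$. This stays nonpositive as long
as the Hubble entropy bound
\begin{equation}
\label{hubble}
s\le s_H\equiv\frac{|H|}{2G_4}
\end{equation}
is obeyed, that is, until
\begin{equation}
\label{estimate}
T^2=\frac{45}{4\pi\N G_4}.
\end{equation}

This is only an estimate. Eq.~(\ref{naive}) receives relative corrections in
powers of $\N G_4T^2$, and these are of order one at the temperature
(\ref{estimate}). In fact we will see in section~\ref{inside} that the change of
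sign of $\Theta$ for planes disappears when they are included. To find out
whether eq.~(\ref{bound}) ever fails we need the full generalized entropy.

\section{Projecting a 4D entropy onto a 5D horizon}
\label{5D}

We use the Randall-Sundrum version \cite{rs,kraus,gubser} of the model of
\cite{bef}. The bulk metric is
\begin{equation}
ds^2=-f\,dt^2+\frac{dR^2}{f}+R^2\gamma,\qquad
f(R)=1+\frac{R^2}{L^2}-\frac{b^4L^2}{R^2},
\end{equation}
where $\gamma$ is the metric of the unit $S^3$. The horizon is at $f(R_H)=0$. We
assume that the BH is large, $R_H>L$, which means $b^4>2$ and includes the regime
$b\gg1$ of \cite{bef}. The brane carries only its tuned tension. Its extrinsic
curvature with respect to the outward unit normal $N$ is $1/L$ times its induced
metric, and its radius obeys
\begin{equation}
\label{friedmann}
H^2\equiv\frac{\dot R_b^2}{R_b^2}=\frac1{L^2}-\frac{f(R_b)}{R_b^2}.
\end{equation}
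The spacetime consists of two copies of the region ${\cal M}$ on the BH side of
the brane, and $G_5=LG_4$.

The radiation on the brane is the 4D description of the BH. Its entropy is that
of the two horizons, and its temperature is $T=T_0L/R_b$ with $T_0=f'(R_H)/4\pi$
\cite{gubser,sv}. We define $\Tm$ as the value of $T$ at $R_b=R_H$, and put
$\sm=1/2G_5$. Then
\begin{equation}
\label{Tmax}
\Tm=\frac1{\pi L}\Big(1+\frac{L^2}{2R_H^2}\Big),\qquad
\St=2\pi^2R_H^3\,\sm,\qquad
s=\sm\frac{R_H^3}{R_b^3}=\sm\frac{T^3}{\Tm^3}.
\end{equation}
For $b\gg1$ this is the gas of section~\ref{4D} with $\N=45\pi L^3/4G_5$, and
$\Tm$ is the temperature (\ref{estimate}).

Our one physical input is the standard formula for generalized entropy on a
brane \cite{hrt,emp,sm},
\begin{equation}
\label{hrt}
S(\Omega)=\sm\,\Ar(X).
\end{equation}
Here $X\subset{\cal M}$ has the least area among the compact, spacelike,
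achronal, extremal three-surfaces that are homologous to $\Omega$ (mod 2) and
meet the brane only along $\partial X=\sigma$. As usual \cite{hhlr}, $X$ and
$\Omega$ are required to bound a compact, spacelike, acausal hypersurface $W$.
If $n$ is the outward unit normal of $\sigma$ within $X$, the first variation of
area gives
\begin{equation}
\label{theta}
\Theta=\frac2L\,n\cdot k .
\end{equation}

We first locate the extremal surfaces. In Kruskal coordinates the metric is
$-2e^{\omega}dU\,dV+R^2\gamma$, where $\omega$ and $R$ are functions of $UV$ and
$R$ is decreasing. The exterior is $U<0<V$ and the future horizon is $U=0$. On an
extremal surface the Laplacian of a function equals the trace along the surface
of its bulk Hessian. For the function $U$ this gives
\begin{equation}
\label{UV}
\Delta_XU+\partial_U\omega\,|\nabla U|^2=c\,U,\qquad
c=e^{-\omega}R\,\Big|\frac{dR}{d(UV)}\Big|\,{\rm tr}_X\gamma>0,
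\end{equation}
and the same holds with $V$ in place of $U$. So neither function has a positive
maximum or a negative minimum in the interior of $X$. By the strong maximum
principle, neither vanishes on a component on whose boundary it has a strict
sign. In particular the only closed extremal surface is the bifurcation sphere
$U=V=0$, and eq.~(\ref{hrt}) assigns the entropy $\St$ to the whole universe at
all times.

Now let $\Omega$ lie on a homogeneous slice with $R_b\ne R_H$. On each component
of $X$ that has a boundary, $R$ lies between $R_H$ and $R_b$ and $f$ does not
vanish. The tangential part of the Killing vector $\partial_t$ is divergence free
on an extremal surface, so $\nabla\cdot(f\nabla t)=0$. Since $t$ is constant on
$\sigma$, it is constant on these components.

For $T<\Tm$ the problem thus reduces to minimizing area in the static slab
$R_H\le R\le R_b$, whose inner wall is totally geodesic and whose outer wall is
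strictly convex. We use the following standard facts \cite{gmt}. A minimizer
exists, and it is smooth up to $\sigma$. It meets the outer wall only at
$\sigma$, and it either contains the inner wall or avoids it. Hence $X$ and $W$
exist for every smooth region of such a slice. Radial projection onto the horizon
does not increase areas, and by homology the projection of $X$ covers that of
$\Omega$. Also $\Omega$ itself is a competitor. Therefore
\begin{equation}
\label{cold}
s\,\Vol(\Omega)\le S(\Omega)\le\sm\Vol(\Omega)\qquad(T<\Tm).
\end{equation}

We turn to the proof of eq.~(\ref{bound}). The main step uses no symmetry, so we
give it for a general bulk ${\cal M}$ that obeys the null energy condition and is
bounded by a brane of pure tension. Let ${\cal H}$ be a smooth achronal null
hypersurface of nonnegative expansion, whose generators run to the future from a
compact cross section $C$ until they hit the brane. Assume that $J^+(W)$ is
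closed, that $W$ does not meet ${\cal H}$, and that $J^+(W)$ does not meet $C$.
We claim that {\em if $\Theta\le0$ on $\sigma$, and every generator of ${\cal H}$
ends in $J^+(\Omega)$, then}
\begin{equation}
\label{general}
\Ar(X)\ge\Ar(C).
\end{equation}

The boundary causes no difficulty for causal theory. Since the extrinsic
curvature of the brane is proportional to its metric, a conformal rescaling makes
it totally geodesic. The doubled spacetime then has a $C^2$ metric, for which the
usual results hold \cite{chr}: chronological futures are open, and a causal curve
whose ends are not timelike related is a null geodesic. Any causal curve in the
double can be folded into a causal curve in ${\cal M}$. Note also that a null
geodesic tangent to the brane stays in it.

Each generator of ${\cal H}$ has a first point $P$ in $J^+(W)$, and $P\notin C$.
This point is not in the chronological future of $W$, since otherwise earlier
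points of the generator would be too. So it is joined to some $a\in W$ by a null
geodesic in ${\cal M}$, with initial tangent $\ell$. Moreover
\begin{equation}
\label{first}
\ell\cdot\xi\le0
\end{equation}
for the initial tangent $\xi$ of any curve in $W$ that starts at $a$. Otherwise a
small displacement of $a$ along that curve would put it in the chronological past
of $P$.

There are four possibilities for $a$. It cannot be interior to $W$, because
eq.~(\ref{first}) would make the null vector $\ell$ normal to a spacelike
hypersurface. If $a$ is interior to $\Omega$, then $\ell$ is normal to $\Omega$
and points into ${\cal M}$, so we may take $\ell=u-N$. But $W$ has an inward
tangent $\xi=\beta u-N$ with $|\beta|<1$, and $\ell\cdot\xi=1-\beta>0$. This is
again impossible. If $a$ is interior to $X$, then $\ell$ is the unique future null
normal of $X$ that points away from $W$.

The last possibility is $a\in\sigma$, and here the sign of $\Theta$ matters.
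Eq.~(\ref{first}) shows that $\ell$ is normal to $\sigma$, with $\ell\cdot e\ge0$
and $\ell\cdot n\ge0$. Since the geodesic and $X$ both lie in ${\cal M}$, we can
write
\begin{equation}
\ell=u+e\cos\alpha-N\sin\alpha,\qquad n=n_0u+n_1e+n_2N,
\end{equation}
with $0\le\alpha\le\pi/2$ and $n_2\ge0$. The condition $\Theta\le0$ means
$n_1\le n_0$. The vector $n-n_1e$ is tangent to the spacelike $W$, so
$|n_0|\le n_2$. It follows that
\begin{equation}
\ell\cdot n\le-n_0(1-\cos\alpha)-n_2\sin\alpha
\le n_2(1-\cos\alpha-\sin\alpha)\le0 .
\end{equation}
Hence $\ell\cdot n=0$, and $\ell$ is normal to $X$ in this case as well.

Each of these geodesics crosses ${\cal H}$ transversally at $P$. A tangent one
would coincide with the generator, and then $P$ would not be its first point in
$J^+(W)$. The geodesic cannot meet ${\cal H}$ a second time, because ${\cal H}$
is achronal. The normal geodesics that start on $\sigma$ depend on only two
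parameters, so they account for a set of generators of measure zero in the three
dimensional $C$. We thus have a map from a subset of the interior of $X$ onto
almost all of $C$, which sends $a$ to the generator through $P$. By
transversality it is locally the restriction of a smooth map.

There is no focal point of $X$ before $P$, for otherwise $P$ would be in the
chronological future of $X$ \cite{he}. The normal congruence starts with zero
expansion, because $X$ is extremal. By the Raychaudhuri equation its area element
at $P$ is then at most that on $X$. Its intersection with ${\cal H}$ is a cross
section of both null hypersurfaces, and the area element does not increase when
we go back along ${\cal H}$ to $C$. The Jacobian of the map is therefore at most
one, and the area formula gives eq.~(\ref{general}).

We apply this to AdS-Schwarzschild space, with ${\cal H}$ the future horizon and
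$C$ the bifurcation sphere. Let $\Omega$ lie at $T<\Tm$, not necessarily on a
homogeneous slice. If $X$ contains the bifurcation sphere, eq.~(\ref{bound}) is
immediate. Otherwise $X$ lies in the open exterior, by eq.~(\ref{UV}). So does
$W$. Indeed, if $W$ met $U=0$, the intersection would be a closed acausal
three-surface, hence a full cross section of that horizon. It would also bound
$W\cap\{U\ge0\}$, which is impossible for a cycle of degree one over $S^3$. The
same applies to $V=0$. Next, $U$ and $V$ do not decrease along causal curves, so
$J^+(W)$ misses $C$. Only the closed exterior part of ${\cal M}$ enters the
argument. This set is compact and carries the time function $U+V$, so $J^+(W)$ is
closed in it by the limit curve lemma.

It remains to check the endpoints of the generators. They make up exactly the
slice $T=\Tm$ of the contracting brane. If the light-sheet closes at $T\le\Tm$,
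this whole slice lies in $J^+(\Omega)$. We have proved the first half of our main
result: {\em if $\Omega$ lies at $T<\Tm$, has $\Theta\le0$, and has a complete
light-sheet that closes at $T\le\Tm$, then $S(\Omega)\ge\St$.} The shape and
topology of $\sigma$ and the caustics of the light-sheet are unrestricted.

We now show that the bound fails as soon as the light-sheet is allowed to enter
$T>\Tm$. Take a homogeneous slice of the contracting brane with
$R_b=R_H(1+\delta)$ and $\delta>0$ small. We keep $b$ fixed and measure volumes
in units of $L^3$. Let $\Omega$ be the complement of a round ball of volume $v$,
and call its entropy $S(v)$. Adding a shell of the outer wall to a minimizer
shows that $|S(v)-S(v')|\le\sm|v-v'|$.

Put $p=n\cdot e$. Since $X$ lies in the static slab,
$n=p\,e+\sqrt{1-p^2}\sqrt f\,\partial_R$, and so
\begin{equation}
n\cdot k=p-|\dot R_b|\sqrt{(1-p^2)/f}.
\end{equation}
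By eq.~(\ref{friedmann}) this is negative exactly when $p<L|H|$.

Suppose that $S$ is differentiable at $v$. Dragging any minimizer along with
$\sigma$ gives a smooth upper bound for $S$ that touches it at $v$. Hence the
average of $p$ over $\sigma$ equals $-S'(v)/\sm$. The union of two minimizing
regions $W$ is again minimizing, by the cutting and pasting argument of
\cite{ht}. So there is a largest one, which is spherically symmetric and has
constant $p$. Any other minimizer lies inside it, and so has a value of $p$ that
is nowhere smaller and has the same average. Thus $p=-S'(v)/\sm$ everywhere on
$\sigma$, for every minimizer. Since $\sm L|H|=s_H$, we obtain
\begin{equation}
\label{criterion}
\Theta<0\ \hbox{on}\ \sigma\quad\Longleftrightarrow\quad-S'(v)<s_H .
\end{equation}
From eqs.~(\ref{friedmann}) and (\ref{Tmax}) and $f'(R_H)=4R_H/L^2+2/R_H$ we find
\begin{equation}
\label{margin}
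s_H-s=\sm\Big(1-\frac{L^2}{R_H^2}\Big)\delta+O(\delta^2),
\end{equation}
and the coefficient of $\delta$ is positive for a large BH.

To bound $S(v)$ from above, consider the surface that drops radially from
$\sigma$ to the horizon and then covers the part of the horizon under $\Omega$.
The drop has length $\int dR/\sqrt f=O(\delta^{1/2})$, and
$\Ar(\sigma)=O(v^{2/3})$. Together with eq.~(\ref{cold}) this gives
\begin{equation}
\label{sandwich}
\St-sv\le S(v)\le\St-sv+c_1\sm\,\delta^{1/2}v^{2/3},
\end{equation}
where $c_1$ depends only on $b$. Choose $v_0=\delta^{5/4}$ and
$v_1=\delta^{1/4}$. For $v\ge v_0$ the last term is $O(\delta^{1/12})$ relative to
$sv$. So for small $\delta$
\begin{equation}
\label{violation}
S(v)\le\St-\tfrac12sv\qquad(v_0\le v\le v_1).
\end{equation}
On the other hand, eqs.~(\ref{sandwich}) and (\ref{margin}) give
\begin{equation}
\frac{S(v_0)-S(v_1)}{v_1-v_0}\le s+O(\delta^{13/12})<s_H .
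\end{equation}
A Lipschitz function is the integral of its derivative. Hence there is a $v$
between $v_0$ and $v_1$ at which $S$ is differentiable and $-S'(v)<s_H$.

By eq.~(\ref{criterion}) this sphere has $\Theta<0$, and by eq.~(\ref{violation})
it violates the bound. Its comoving radius is $O(\delta^{1/12})$. Its light-sheet
therefore closes after a conformal time of this order, at a temperature
$\Tm(1+O(\delta^{1/12}))$. This proves the second half of our main result:
{\em for every $T_1>\Tm$ there is a region at $T<\Tm$, with $\Theta<0$ and a
complete light-sheet that closes at $T\le T_1$, for which $S(\Omega)<\St$.}

Two possible objections should be addressed. First, the violation does not rely
on extremal surfaces behind the horizon. Both $S(\Omega)$ and $\Theta$ were
computed from ordinary minimal surfaces at $T<\Tm$, and all that is needed at
later times is that the total entropy does not decrease. Second, when $T_1$ is
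close to $\Tm$ the sphere is smaller than $L$, so it cannot be described by a
local 4D effective theory. It is nevertheless much larger than the 5D Planck
length when $\N\to\infty$ at fixed $\delta$, and the deficit in
eq.~(\ref{violation}) is proportional to $\N$.

\section{Following the braneworld into the black hole}
\label{inside}

We now ask what happens to the entropies of regions when the brane crosses the
horizon. We consider smooth regions of a homogeneous slice. For $T\ge\Tm$ we will
find that $X$ lies in the causal past of $\Omega$, so that no acausal $W$ exists.
Under the strict prescription the entropy of a proper subregion is then not
defined at all. In this section we continue eq.~(\ref{hrt}) by dropping the
requirement that $W$ exist, and keep the other conditions on $X$.

At $T=\Tm$ we have $U=0$ on $\sigma$, so eq.~(\ref{UV}) puts all of $X$ on the
horizon. Its area is then $R_H^3$ times the volume of its projection to $S^3$,
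counted with multiplicity. By homology this is at least $\Vol(\Omega)$, with
equality for a graph over $\Omega$. For a graph, extremality is equivalent to
eq.~(\ref{UV}) for $U$ and $V$, and on the horizon it reduces to
$\nabla_\gamma^2V=\frac32R_Hf'(R_H)V$. The Dirichlet problem for this equation has
a solution, which lies between zero and its boundary value and hence in
${\cal M}$. Therefore
\begin{equation}
\label{critical}
S(\Omega)=s\,\Vol(\Omega)\qquad(T=\Tm).
\end{equation}
The area term of eq.~(\ref{naive}) is absent for every shape.

For $T>\Tm$ we have seen that the components of $X$ with a boundary lie in the
slab $t={\rm const}$, $R_b\le R<R_H$. The slab belongs to ${\cal M}$, because $t$
is monotonic along the brane inside the horizon. It is now Lorentzian, with metric
\begin{equation}
R^2(-d\zeta^2+\gamma),\qquad
\zeta=\int_{R_b}^R\frac{dR'}{R'\sqrt{|f(R')|}},
\end{equation}
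and the horizon is at a finite value $\zeta_H$. The function
$h(\zeta)=d\ln R/d\zeta=\sqrt{|f|}$ obeys $dh/d\zeta=-Rf'/2<0$ and $h(\zeta_H)=0$.
An achronal $X$ cannot contain the bifurcation sphere in addition to these
components, nor can it have two points over the same point of $S^3$. By homology
it is a graph $\zeta(x)$ over $\Omega$, with $\zeta=0$ on $\sigma$. Its area is
\begin{equation}
\label{area}
I[\zeta]=\int_\Omega R(\zeta)^3\sqrt{1-|\nabla\zeta|^2},
\end{equation}
where gradients and integrals refer to $\gamma$. It is extremal if it solves, with
$\lambda=1$,
\begin{equation}
\label{pde}
a^{ij}\nabla_i\nabla_j\zeta+3\lambda h(\zeta)=0,\qquad
a^{ij}=\gamma^{ij}+\frac{\nabla^i\zeta\nabla^j\zeta}{1-|\nabla\zeta|^2}.
\end{equation}

We prove existence by continuity in $\lambda\in[0,1]$, starting from $\zeta=0$,
with barriers of the kind used in \cite{bs}. Extend $h$ to a smooth decreasing
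function on the real line. For $\lambda>0$ the maximum principle gives
$0<\zeta<\zeta_H$ in the interior of $\Omega$. Differentiating eq.~(\ref{pde}) and
commuting derivatives on $S^3$, we find that $q=|\nabla\zeta|^2/2$ obeys
\begin{equation}
a^{ij}\nabla_i\nabla_jq+B^i\nabla_iq
=a^{ij}\nabla_i\nabla_l\zeta\,\nabla_j\nabla^l\zeta
+\Big(2-3\lambda\frac{dh}{d\zeta}\Big)|\nabla\zeta|^2\ge0
\end{equation}
for some bounded vector field $B$. So $|\nabla\zeta|$ is largest on $\sigma$.

Every point of $\sigma$ is touched from outside $\Omega$ by a ball of some fixed
radius $\chi_0$. Let $\chi$ be the distance from the center of this ball, put
$h_0=h(0)$, and define $\bar\zeta(\chi)$ by
\begin{equation}
\bar\zeta(\chi_0)=0,\qquad\frac{d\bar\zeta}{d\chi}=\frac{z}{\sqrt{1+z^2}},\qquad
z=\frac{e^{6h_0(\pi-\chi)}}{\sin^2\chi}\ge1 .
\end{equation}
For this function
$a^{ij}\nabla_i\nabla_j\bar\zeta=(z'+2z\cot\chi)/\sqrt{1+z^2}
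=-6h_0z/\sqrt{1+z^2}<-3h_0$. Hence $\zeta-\bar\zeta$ has no interior maximum at
$\chi<\pi$. It has none at $\chi=\pi$ either, since $\bar\zeta$ has a conical peak
of unit slope there. So $0\le\zeta\le\bar\zeta$, and $|\nabla\zeta|$ is at most
$\bar\zeta'(\chi_0)<1$, uniformly in $\lambda$. Eq.~(\ref{pde}) is therefore
uniformly elliptic, and the H\"older gradient and Schauder estimates \cite{gt}
bound $\zeta$ in $C^{2,\alpha}$. Its linearization is invertible because $h$ is
decreasing. The set of $\lambda$ for which a solution exists is thus open and
closed, and contains $\lambda=1$.

To prove uniqueness, put $y=\int_0^\zeta R^3d\zeta'$. The integrand of
eq.~(\ref{area}) becomes $\sqrt{(R^3)^2-|\nabla y|^2}$, which is concave in the
pair $(R^3,\nabla y)$ and increasing in $R^3$. Also $R^3$ is strictly concave in
$y$, since $d(R^3)/dy=3h$. So $I$ is strictly concave in $y$ on the convex set of
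Lipschitz functions with $0\le\zeta\le\zeta_H$, $|\nabla\zeta|\le1$ and zero
boundary values. Any solution is then the unique maximizer $\zeta_\Omega$ of $I$ on
this set. Comparing it with $\zeta=0$ and using $R<R_H$, we find that
eq.~(\ref{cold}) is reversed:
\begin{equation}
\label{hot}
\sm\Vol(\Omega)<S(\Omega)<s\,\Vol(\Omega)\qquad(T>\Tm).
\end{equation}

Now let $A$, $B$, $C$ have disjoint interiors, and write $AB$ for $A\cup B$ and
so on. We suppose that $B$, $AB$, $BC$ and $ABC$ are smooth. (For regions with
corners one can define $S$ by the maximum of $I$, and the argument is unchanged.)
Extend each maximizer by zero. Then $\max(\zeta_{AB},\zeta_{BC})$ is a competitor
for $ABC$, and $\min(\zeta_{AB},\zeta_{BC})$ is a competitor for $B$. The sum of
their areas equals that of the two original graphs, so
$S(ABC)+S(B)\ge S(AB)+S(BC)$. This is the argument of Headrick and Takayanagi
\cite{ht} with maxima in place of minima. Their original argument applies for
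$T<\Tm$, and eq.~(\ref{critical}) covers $T=\Tm$. Altogether,
\begin{equation}
\label{ssa}
S(AB)+S(BC)-S(B)-S(ABC)\ \left\{
\begin{array}{ll}
\ge0,&\quad T<\Tm,\\
=0,&\quad T=\Tm,\\
\le0,&\quad T>\Tm .
\end{array}\right.
\end{equation}
If $A$ and $C$ share a boundary surface, then $\zeta_A+\zeta_C$ vanishes at
interior points of $AC$ and cannot be its maximizer. Thus {\em above $\Tm$ any two
adjacent regions violate subadditivity, $S(AC)>S(A)+S(C)$.}

This threshold has a local form that needs no symmetry. Take any spacelike slice
of a tuned brane in any smooth bulk, and define the local Hubble parameter by
$3H=\nabla\cdot u$ along the slice. As a surface in the bulk, the slice has mean
curvature vector ${\bf K}=3Hu-3N/L$. Let $D$ be a smooth bounded domain in
$\mathbb R^3$, and $\epsilon D$ its rescaled copy in normal coordinates $x$ around
a point of the slice. Write a nearby surface with the same boundary as the graph
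of a normal vector field $\xi=\epsilon^2\phi(x/\epsilon)$. Its area is
\begin{equation}
\Vol(\epsilon D)+\int_{\epsilon D}
\Big(\tfrac12\nabla\xi\cdot\nabla\xi-{\bf K}\cdot\xi\Big)+O(\epsilon^6),
\end{equation}
and the condition of extremality is $\Delta\phi=-{\bf K}(0)+O(\epsilon)$. The
implicit function theorem in $C^{2,\alpha}$ gives a solution
$\phi=w_D{\bf K}(0)+O(\epsilon)$, where $\Delta w_D=-1$ in $D$ and $w_D=0$ on
$\partial D$. It lies in ${\cal M}$, because ${\bf K}\cdot N<0$ and $w_D$ is
positive with a nonzero normal derivative. If this small surface computes the
entropy, which for a general bulk is an assumption, then
\begin{equation}
S(\epsilon D)=\sm\Big[\Vol(\epsilon D)
-\frac92\Big(\frac1{L^2}-H^2\Big)\epsilon^5\int_Dw_D+O(\epsilon^6)\Big].
\end{equation}
Split a ball into a smaller ball and a shell. By the maximum principle, $\int w_D$
for the whole ball exceeds the sum for the two parts. Subadditivity on the slice
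then requires, at every point,
\begin{equation}
|H|\le\frac1L=\sqrt{\frac{45\pi}{4\N G_4}} .
\end{equation}
This is a bound of the form proposed in \cite{bru}. The constant cannot be lowered,
since it is attained on the slice $T=\Tm$.

Finally we return to the GSL. In \cite{bef} the entropy of the radiation on the
brane was compared with the growth of the BH that absorbs the brane. But by
eq.~(\ref{Tmax}) the entropy of the radiation is the horizon entropy itself. To
add it to the entropy of the BH before the crossing is to count it twice. Counted
once, the total is $\St$ at all times.

The planar estimate of section~\ref{4D} is also misleading. In the flat limit
$f=(R^4-R_H^4)/L^2R^2$. Consider the half-space $x<x_0$ and its extremal surface at
constant $t$ that approaches the horizon as $x\to-\infty$. Per unit comoving
transverse area, the area element is $R^2\sqrt{dR^2/f+R^2dx^2}$, and the conserved
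momentum conjugate to $x$ equals $R_H^3$. Eliminating $dx/dR$ we find, on both sides
of the horizon and up to an infinite constant,
\begin{equation}
\frac{S}{\sm}=R_H^3x_0+L\int_{R_H}^{R_b}dR\,
\sqrt{\frac{R^6-R_H^6}{R^4-R_H^4}} .
\end{equation}
Outside the horizon this is the familiar result for a wide strip \cite{fk}. When the
plane advances at the speed of light in the contracting universe,
$dR_b/dx_0=-R_H^2/L$, and so
\begin{equation}
\frac1{\sm}\frac{dS}{dx_0}
=R_H^2\left(R_H-\sqrt{R_H^2+\frac{R_b^4}{R_b^2+R_H^2}}\,\right)<0
\end{equation}
at every temperature. The time reverse of this inequality is the GSL for plane cuts
of a planar causal horizon in the expanding universe. Eq.~(\ref{naive}) amounts to
replacing the square root by $R_b$, and this produces the spurious change of sign.

\section{Discussion and resolution}
\label{discussion}

We have found two independent properties of the generalized entropy that hold up to
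the temperature of horizon crossing and fail immediately beyond it. One is the
quantum covariant bound on complete light-sheets, and the other is subadditivity on
homogeneous slices. For $b\gg1$ this temperature is $\Tm=(45/4\pi\N G_4)^{1/2}$.

Within the Randall-Sundrum model, and given eq.~(\ref{hrt}), the alternatives raised
in \cite{bef} can be assessed as follows.

\begin{enumerate}

\item
Entropy bounds do single out a limiting temperature. It does not disappear when all
corrections in $T/\Tm$ are included.

\item
The bound is really violated when the brane continues into the BH. The classical
bulk solution is smooth at the crossing, and its curvature there is of order $1/L^2$,
far below the 5D Planck scale.

\item
Above $\Tm$ the areas of extremal surfaces cannot be the von Neumann entropies of
subsystems attached to regions, since they are not subadditive. We therefore interpret
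$\Tm$ as the limit of the four dimensional description, rather than as a temperature
that the dynamics must avoid. Subadditivity could be restored by using the restricted
maximin prescription of \cite{gmw}. That prescription, however, is bounded by
$\sm\Vol$, so it would make the entropy of the whole universe fall below $\St$.

\item
With eq.~(\ref{hrt}) no entropy is lost at the crossing, and the GSL for plane cuts of
planar horizons holds at all temperatures.

\end{enumerate}

Several questions remain open. We have treated complete light-sheets only, and have not
compared two arbitrary cuts of one light-sheet. We have established the existence of
$X$ and $W$ for regions of homogeneous slices, and for other regions our bound applies
whenever eq.~(\ref{hrt}) defines their entropy. We have not studied corrections in
$1/\N$, or the nonlinear stability of the collapse. Since eq.~(\ref{general}) assumes
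no symmetry, it may be useful for locating the corresponding threshold in inhomogeneous
universes.

\end{document}
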